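\documentclass{amsproc}
\usepackage{amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\rm(\theenumi)}
\def\BZ{{\mathbb Z}}
\def\BQ{{\mathbb Q}}
\def\BR{{\mathbb R}}
\def\BC{{\mathbb C}}
\def\Gg{{\mathfrak g}}
\def\Gh{{\mathfrak h}}
\def\GD{{\mathfrak D}}
\def\lan{\langle}
\def\ran{\rangle}
\def\sh{\sharp}

\title[Theta functions at roots of unity]
{Theta functions of quantum cluster algebras\\ at arbitrary roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove the Frobenius formula of Fock--Goncharov for quantum theta functions
at every root of unity, for arbitrary skew-symmetrizable seeds and to second
order. As a consequence, classical theta functions and their structure
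constants satisfy congruences modulo $p^{2a}$.
\end{abstract}
\maketitle

\section{Introduction}

This paper describes the effect of the quantum Frobenius map on the theta
functions of a quantum cluster algebra, with no condition on the root of unity.

We begin with what is known. Lusztig \cite[Chapter 35]{Lu} attached to a
quantum group at a root of unity a Frobenius map to a second group. The root
system of that group changes when the order of the root has a common factor
with the root lengths. Fock--Goncharov \cite{FG} constructed a Frobenius map
for quantum cluster varieties at roots of odd order prime to the symmetrizer,
and conjectured that it respects canonical bases. For $SL_2$-local systems on
surfaces this follows from work of Bonahon--Wong \cite{BW} and
Allegretti--Kim \cite{AK}. For the quantum version of the theta functions of
Gross--Hacking--Keel--Kontsevich \cite{GHKK} it was proved by
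Mandel \cite{Ma}, again for odd order prime to the symmetrizer. The same
restriction appears in the construction of the canonical central subalgebra by
Nguyen--Trampel--Yakimov \cite{NTY}, and in the work of Song \cite{So} on
Frobenius splittings of quantum unipotent rings.

We remove the restriction for theta functions. As in Lusztig's theory, the
exchange matrix then has to be changed. We also determine the first derivative
at the root of unity for the coefficients that survive. This appears to be new
even for skew-symmetric seeds and odd order.

To state the result, let $I$ be a finite totally ordered set. A {\em seed} $S$
consists of a lattice $M$, an integral skew-symmetric form $\Lambda$ on $M$,
a part $\{e_i\}_{i\in I}$ of a basis of $M^*$, elements $b_i\in M$ and positive
integers $d_i$, such that
\begin{equation}\label{eq:compatible}
\Lambda(b_i,m)=d_i\lan e_i,m\ran\qquad(i\in I,\ m\in M).
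\end{equation}
This is a compatible pair in the sense of Berenstein--Zelevinsky \cite{BZ},
with exchange matrix $b_{ij}=\lan e_i,b_j\ran$. The quantum torus has the basis
$\{X^m\}_{m\in M}$ over $\BZ[v^{\pm1}]$, with
$X^mX^{m'}=v^{\Lambda(m,m')}X^{m+m'}$.
Set $N=\BZ^I$, $N^+=\BZ_{\geq0}^I$ and $b(n)=\sum_in_ib_i$. The map $b:N\to M$
is injective by (\ref{eq:compatible}). For $g\in M$ and a general point $\xi$
of $M_\BR=\BR\otimes M$ we have the theta function
$$
\vartheta_g=\sum_{n\in N^+}c(g,n;v)X^{g+b(n)},\qquad
c(g,n;v)\in\BZ[v^{\pm1}]
$$
(see \S\ref{sec:diagram}). We write $\vartheta_{g,\xi}$ when the choice of
$\xi$ matters. The classical theta function is obtained by setting $v=1$.

Let $\zeta\in\BC$ be a root of unity and let $\ell$ be the order of $\zeta^2$.
Set $\ell_i=\ell/\gcd(\ell,d_i)$ and
$$
M^\sh=\{m\in M\,;\,\lan e_i,m\ran\in\ell_i\BZ\ \text{for all }i\},\qquad
N^\sh=\{n\in N\,;\,n_i\in\ell_i\BZ\ \text{for all }i\}.
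$$
The lattice $M^\sh$, the restriction of $\Lambda$, and
$$
e_i^\sh=e_i/\ell_i,\qquad b_i^\sh=\ell_ib_i,\qquad d_i^\sh=\ell_i^2d_i
$$
form a seed $S^\sh$ with exchange matrix $(b_{ij}\ell_j/\ell_i)$. If $\ell$ is
prime to every $d_i$, this is the original matrix. If every $d_i$ divides
$\ell$, it is the Langlands dual matrix $(-b_{ji})$. For $g\in M^\sh$ and
$n\in N^\sh\cap N^+$ let $c^\sh(g,n;v)$ be the coefficient of $X^{g+b(n)}$ in
the theta function of $S^\sh$ attached to $g$ and $\xi$. Finally set
$$
\kappa(n)=\sum_id_in_i^2+\sum_{i<j}n_in_j\Lambda(b_i,b_j),\qquad
\kappa(g,n)=\kappa(n)+\Lambda(b(n),g).
$$
For $n\in N^\sh$ we have $\zeta^{\kappa(g,n)}=\pm1$.

\begin{theorem}\label{main}
Let $S$ be any seed, $\zeta$ any root of unity, $g\in M$ and $n\in N^+$.
\begin{enumerate}
\item If $g\in M^\sh$ and $n\in N^\sh$, then
$$
c(g,n;v)\equiv\zeta^{\kappa(g,n)}c^\sh(g,n;1)\pmod{(v-\zeta)^2}.
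$$
\item If $g\in M^\sh$ and $n\notin N^\sh$, then $c(g,n;\zeta)=0$.
\item If $g\notin M^\sh$ and $g+b(n)\in M^\sh$, then $c(g,n;\zeta)=0$.
\end{enumerate}
\end{theorem}

By (i) and (ii), the Frobenius map sends theta functions to theta functions.
By (iii), the projection onto the monomials with exponents in $M^\sh$
annihilates all the other theta functions. When $|I|=1$ the coefficients are
Gaussian binomial coefficients, and (i) amounts to a congruence of
Clark \cite{Cl}.

The square in (i) has the following consequence at $v=1$.

\begin{theorem}\label{congruence}
Let $g_1,\dots,g_r\in M$ and $n\in N^+$, and set $g=g_1+\dots+g_r+b(n)$. For
$k\geq1$ let $A(k)$ be the coefficient of $X^{kg}$ in the product
$\vartheta_{kg_1}\cdots\vartheta_{kg_r}$ of classical theta functions. If $p$
is an odd prime dividing none of the $d_i$, then
$$
A(p^ak)\equiv A(p^{a-1}k)\pmod{p^{2a}}\qquad(a,k\geq1).
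$$
The same congruence holds for the structure constant of $\vartheta_{kg}$ in
$\vartheta_{kg_1}\vartheta_{kg_2}$ when $r=2$.
\end{theorem}

The proof of Theorem~\ref{main} uses an integral form of the Lie algebra in
which the scattering diagram takes its values. Modulo $(v-\zeta)^2$, this Lie
algebra maps to the classical Lie algebra of $S^\sh$, and the uniqueness of
scattering diagrams then identifies the image of the diagram. No positivity is
used, and we prove none.

\section{Integral scattering diagrams}\label{sec:diagram}

Let $\{u_i\}$ be the standard basis of $N$. We write
$$
|n|=\sum_in_i,\quad \delta(n)=\gcd_{i\in I}(d_in_i),\quad
\omega(n,n')=\Lambda(b(n),b(n')),\quad \{a\}=v^a-v^{-a}.
$$
Since the $e_i$ are part of a basis, (\ref{eq:compatible}) gives
\begin{equation}\label{eq:delta}
\Lambda(b(n),M)=\delta(n)\BZ.
\end{equation}
For $n\in N^+\setminus\{0\}$ set $y_n=X^{b(n)}/\{\delta(n)\}$. Then
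\begin{align}
[y_n,X^m]&=\frac{\{\Lambda(b(n),m)\}}{\{\delta(n)\}}X^{m+b(n)},
\label{eq:action}\\
[y_n,y_{n'}]&=\frac{\{\omega(n,n')\}\{\delta(n+n')\}}
{\{\delta(n)\}\{\delta(n')\}}\,y_{n+n'}.\label{eq:bracket}
\end{align}

\begin{lemma}\label{lem:lie}
The fractions in $(\ref{eq:action})$ and $(\ref{eq:bracket})$ lie in
$\BZ[v^{\pm1}]$.
\end{lemma}
\begin{proof}
For the first fraction use (\ref{eq:delta}). For the second, recall that for
$a\ne0$ the polynomial $\{a\}$ is, up to a unit, the product of the cyclotomic
polynomials $\Phi_k(v^2)$ with $k\mid a$. If $k$ divides one of $\delta(n)$ and
$\delta(n')$, then it divides $\omega(n,n')$. If it divides both, then it also
divides $\delta(n+n')$.
\end{proof}

Hence $\Gg=\bigoplus_n\BQ[v^{\pm1}]y_n$ is a graded Lie algebra. Let $G$ be the
exponential group of its completion with respect to $|n|$. It acts on each
module $\prod_{n\in N^+}\BQ[v^{\pm1}]X^{g+b(n)}$ through (\ref{eq:action}). We
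call an element of $G$ {\em integral} if it and its inverse have matrix
coefficients in $\BZ[v^{\pm1}]$ on all these modules. Set
$$
\Psi_{n,j}=\exp\Bigl(\sum_{k\geq1}\frac{(-1)^{k-1}v^{jk}}{k}\,y_{kn}\Bigr)
\qquad(n\in N^+\setminus\{0\},\ j\in\BZ).
$$

\begin{lemma}\label{lem:integral}
\begin{enumerate}
\item The element $\Psi_{n,j}$ is integral.
\item If an integral element is congruent to $\exp(\sum_{|n|=k}a_ny_n)$ modulo
degrees $>k$, then $a_n\in\BZ[v^{\pm1}]$ for all $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Put $Z=X^{b(n)}$ and $\delta=\delta(n)$. Since $\delta(kn)=k\delta$, the
element $\Psi_{n,j}$ acts as conjugation by a series $f(Z)$ satisfying
$f(v^{2\delta}Z)=(1+v^{j+\delta}Z)f(Z)$. If $\Lambda(b(n),m)=a\delta$, it sends
$X^m$ to $X^mf(v^{2a\delta}Z)/f(Z)$. This ratio is a product of $|a|$ factors
of the form $(1+v^sZ)^{\pm1}$.

(ii) By (\ref{eq:delta}) there is $m$ with $\Lambda(b(n),m)=\delta(n)$. The
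coefficient of $X^{m+b(n)}$ in the image of $X^m$ is $a_n$.
\end{proof}

We now recall the results on scattering diagrams that we need. They are due to
Kontsevich--Soibelman \cite{KS} and to \cite[\S1, Appendix C]{GHKK}; see
\cite{Ma}, \cite{DM} and \cite{Na} for the quantum setting. They hold for every
Lie algebra in characteristic zero which is graded by $N^+\setminus\{0\}$ and
in which the components of degrees $n$ and $n'$ commute whenever
$\omega(n,n')=0$.

A {\em wall} with normal $n$ is a rational polyhedral cone of codimension one
in $M_\BR$, contained in $\{x\,;\,\Lambda(b(n),x)=0\}$, together with a group
element whose logarithm has degrees proportional to $n$. It is {\em outgoing}
if the cone does not contain $b(n)$. A {\em scattering diagram} is a set of
walls which is finite modulo each degree. It is {\em consistent} if the ordered
product of wall elements along every general loop is $1$. Here each element is
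taken with exponent $\pm1$ according to the direction of crossing. Two diagrams
are {\em equivalent} if they give the same products along general paths.

\begin{proposition}[\cite{KS}, \cite{GHKK}]\label{prop:KS}
Suppose a wall with normal $u_i$ is given on each hyperplane $e_i^\perp$. Up to
equivalence there is a unique consistent diagram obtained from these initial
walls by adding outgoing walls.

It is constructed by induction on the degree. Suppose a finite diagram is
consistent modulo degrees $\geq k$. Modulo degrees $>k$, the product around
each joint is the exponential of a sum $\sum_{|n|=k}a_n$ of homogeneous terms.
One corrects it by adding outgoing walls whose elements are congruent to the
$\exp(\pm a_n)$ modulo degrees $>k$.
\end{proposition}

Let $\GD$ be the diagram for $\Gg$ with the initial walls
$(e_i^\perp,\Psi_{u_i,0})$. At $v=1$ these act by
$X^m\mapsto X^m(1+X^{b_i})^{\lan e_i,m\ran}$, so $\GD$ specializes to the
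cluster scattering diagram of \cite{GHKK}.

The next statement is a version of the admissibility theorem of
Kontsevich--Soibelman \cite{KS2}. We include a proof, since we need it for
arbitrary $d_i$.

\begin{proposition}\label{prop:integral}
The diagram $\GD$ can be chosen so that all its wall elements are integral.
\end{proposition}
\begin{proof}
The initial walls are integral. Suppose that all the walls constructed so far
are integral. Then so is the product around a joint. By
Lemma~\ref{lem:integral} (ii), its terms of degree $k$ have the form
$\sum_ja_{n,j}v^jy_n$ with $a_{n,j}\in\BZ$. We may therefore take
$\prod_j\Psi_{n,j}^{\pm a_{n,j}}$ as the element of the new wall. It is
integral by Lemma~\ref{lem:integral} (i).
\end{proof}

A {\em broken line} for $g$ ending at $\xi$ is a piecewise linear path from
infinity to $\xi$ which avoids the joints. It has successive velocities
$-m_0,\dots,-m_s$, where $m_0=g$ and $m_t\in M$, and it bends only on walls.
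Let $w_t$ be the product of the elements of the walls through the $t$-th bend,
raised to the sign of $\Lambda(b(n),m_{t-1})$, where $n$ is their normal. The
{\em weight} of that bend is the coefficient of $X^{m_t}$ in
$w_t(X^{m_{t-1}})$. By definition, $\vartheta_{g,\xi}$ is the sum over all
broken lines of $X^{m_s}$ times the product of the weights, and
$\vartheta_0=1$. It depends only on the equivalence class of $\GD$. Each of its
coefficients is a finite sum, so it lies in $\BZ[v^{\pm1}]$ by
Proposition~\ref{prop:integral}.

We also use the product formula (\cite[Proposition 6.4]{GHKK}, \cite{Ma}). It
says that the structure constant $\alpha(g_1,g_2;g)$ of $\vartheta_g$ in
$\vartheta_{g_1}\vartheta_{g_2}$ is given by
\begin{equation}\label{eq:product}
\alpha(g_1,g_2;g)=\text{the coefficient of $X^g$ in }
\vartheta_{g_1,\xi}\vartheta_{g_2,\xi}
\end{equation}
for every general $\xi$ sufficiently close to $g$.

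\section{Residue homomorphism}\label{sec:residue}

Put $v=\zeta e^h$, so that $\BQ[v^{\pm1}]\subset\BC[[h]]$. Congruences modulo
$h^k$ are then the same as congruences modulo $(v-\zeta)^k$. We have
\begin{equation}\label{eq:expansion}
\{a\}=2ah\,\zeta^a\,(1+O(h^2))\quad\text{if }a\in\ell\BZ,
\end{equation}
and $\{a\}$ is a unit of $\BC[[h]]$ if $a\notin\ell\BZ$. The definitions give
\begin{equation}\label{eq:sharp}
\begin{aligned}
n\in N^\sh&\iff\delta(n)\in\ell\BZ,\\
m\in M^\sh&\iff\Lambda(b(N),m)\subset\ell\BZ.
\end{aligned}
\end{equation}
In particular $b(N^\sh)\subset M^\sh$ by (\ref{eq:delta}). We shall often use
that $\zeta^a=\zeta^{-a}=\pm1$ for $a\in\ell\BZ$.

\begin{lemma}\label{lem:sign}
For $n,n'\in N^\sh$ we have $\kappa(n)\in\ell\BZ$ and
$$
\kappa(n+n')\equiv\kappa(n)+\kappa(n')+\omega(n,n')\pmod{2\ell}.
$$
\end{lemma}
\begin{proof}
The integer $\Lambda(b_i,b_j)$ is divisible by both $d_i$ and $d_j$, and
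$d_in_i\in\ell\BZ$. This gives the first assertion. The difference of the two
sides of the congruence is
$2\sum_id_in_in'_i+2\sum_{i<j}n_jn'_i\Lambda(b_i,b_j)$, which lies in
$2\ell\BZ$ for the same reason.
\end{proof}

Let $\Gh$ be the Lie algebra over $\BQ$ with basis $z_n$
($0\ne n\in N^\sh\cap N^+$) and bracket
$[z_n,z_{n'}]=\omega(n,n')z_{n+n'}$. It acts on the commuting monomials $x^m$
($m\in M^\sh$) by
$$
z_n\,x^m=\Lambda(b(n),m)\,x^{m+b(n)}.
$$
Apply (\ref{eq:action}) and (\ref{eq:bracket}) to the seed $S^\sh$ and set
$v=1$. We see that $\Gh$ is the specialization of the Lie algebra of $S^\sh$,
the basis element of degree $n$ being $z_n/\gcd_i(\ell_id_in_i)$. Hence the
classical diagram $\GD^\sh$ of $S^\sh$ is the diagram for $\Gh$ with the
initial elements
\begin{equation}\label{eq:classical}
\exp\Bigl(\sum_{j\geq1}\frac{(-1)^{j-1}}{j^2\ell_i^2d_i}\,z_{j\ell_iu_i}\Bigr).
\end{equation}

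Define a $\BQ[v^{\pm1}]$-linear map
$\varphi:\Gg\to\Gh\otimes\BC[h]/(h^2)$ by
$$
\varphi(y_n)=
\begin{cases}
\zeta^{\kappa(n)+\delta(n)}\,z_n/\delta(n)&\text{if }n\in N^\sh,\\
0&\text{otherwise.}
\end{cases}
$$

\begin{proposition}\label{prop:hom}
The map $\varphi$ is a homomorphism of graded Lie algebras.
\end{proposition}
\begin{proof}
Let $\omega$, $\delta$, $\delta'$ and $\delta''$ stand for $\omega(n,n')$,
$\delta(n)$, $\delta(n')$ and $\delta(n+n')$. We have to show that
$\varphi([y_n,y_{n'}])=[\varphi(y_n),\varphi(y_{n'})]$. If $n+n'\notin N^\sh$,
both sides vanish by Lemma~\ref{lem:lie}. So assume $n+n'\in N^\sh$.

Suppose first that $n,n'\notin N^\sh$. Then $\{\delta\}$ and $\{\delta'\}$ are
units. On the other hand, $\delta''$ and $\omega=\omega(n,n+n')$ both lie in
$\ell\BZ$. Hence the fraction in (\ref{eq:bracket}) is $O(h^2)$, and again both
sides vanish.

Suppose next that $n,n'\in N^\sh$. By (\ref{eq:expansion}) the fraction is
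congruent to
$\zeta^{\omega+\delta+\delta'+\delta''}\omega\delta''/(\delta\delta')$ modulo
$h^2$. Therefore
$$
\varphi([y_n,y_{n'}])
=\zeta^{\omega+\kappa(n+n')+\delta+\delta'}\frac{\omega}{\delta\delta'}\,z_{n+n'}.
$$
By Lemma~\ref{lem:sign} this equals $[\varphi(y_n),\varphi(y_{n'})]$.
\end{proof}

We also write $\varphi$ for the induced homomorphism of exponential groups. Let
$\varphi(\GD)$ be the diagram obtained by applying it to each wall element.

\begin{proposition}\label{prop:diagram}
The diagram $\varphi(\GD)$ is equivalent to $\GD^\sh$, regarded as a diagram
for $\Gh\otimes\BC[h]/(h^2)$.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:hom}, $\varphi(\GD)$ is consistent. Its walls other
than the initial ones are outgoing, since this condition is the same for $S$
and for $S^\sh$. By the uniqueness in Proposition~\ref{prop:KS}, it suffices to
show that $\varphi(\Psi_{u_i,0})$ is the element (\ref{eq:classical}).

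Only the multiples $k=j\ell_i$ contribute to $\varphi(\log\Psi_{u_i,0})$. With
$t=\zeta^{\ell_id_i}=\pm1$ we obtain
$$
\varphi(\log\Psi_{u_i,0})=\sum_{j\geq1}
\frac{(-1)^{j\ell_i-1}\,t^{j(j\ell_i+1)}}{j^2\ell_i^2d_i}\,z_{j\ell_iu_i}.
$$
If $\ell_i$ is odd, then $j(j\ell_i+1)$ is even, and the numerator is
$(-1)^{j-1}$. If $\ell_i$ is even, then $t=-1$ because $\zeta^{2d_i}$ has order
$\ell_i$, and the numerator is again $(-1)^{j-1}$.
\end{proof}

It remains to compare the actions of $w\in G$ and of $\varphi(w)$. Let
$w(m',m)$ be the coefficient of $X^{m'}$ in $w(X^m)$, and define
$\varphi(w)(m',m)$ in the same way from the monomials $x^m$.

\begin{lemma}\label{lem:matrix}
Let $w\in G$.
\begin{enumerate}
\item If exactly one of $m,m'\in M$ lies in $M^\sh$, then $w(m',m)=O(h)$.
\item Let $g\in M^\sh$ and $n,n'\in N^+$, and set $m=g+b(n)$, $m'=g+b(n')$. If
exactly one of $n,n'$ lies in $N^\sh$, then $w(m',m)=O(h)$. If both do, then
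$$
w(m',m)\equiv\zeta^{\kappa(g,n')-\kappa(g,n)}\varphi(w)(m',m)\pmod{h^2}.
$$
\end{enumerate}
\end{lemma}
\begin{proof}
We first prove these assertions for the operator $[y_k,\,\cdot\,]$ in place of
$w$, where $m'=m+b(k)$. Its matrix coefficient is $\{\lambda\}/\{\delta(k)\}$,
with
$$
\lambda=\Lambda(b(k),m)=\Lambda(b(k),m').
$$
In (i), and in the first case of (ii), we have $k\notin N^\sh$, and at least
one of $m,m'$ lies in $M^\sh$. By (\ref{eq:sharp}), $\{\delta(k)\}$ is a unit
and $\lambda\in\ell\BZ$. So the coefficient is $O(h)$.

In the second case of (ii) we have $k\in N^\sh$. By (\ref{eq:expansion}) the
coefficient is congruent to $\zeta^{\lambda+\delta(k)}\lambda/\delta(k)$ modulo
$h^2$. The corresponding coefficient of $\varphi(y_k)$ is
$\zeta^{\kappa(k)+\delta(k)}\lambda/\delta(k)$. Lemma~\ref{lem:sign} gives
$$
\kappa(g,n+k)-\kappa(g,n)\equiv\kappa(k)+\omega(k,n)+\Lambda(b(k),g)
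=\kappa(k)+\lambda\pmod{2\ell},
$$
which is the required congruence.

The assertions are preserved by linear combinations and by products of
operators. Indeed, consider an entry of a product whose two indices are in
$N^\sh$. An intermediate index outside $N^\sh$ contributes a product of two
terms that are $O(h)$, so it can be dropped modulo $h^2$. The remaining cases
are immediate. Each entry of $w=\exp(\log w)$ is a finite linear combination of
entries of products of the operators $[y_k,\,\cdot\,]$, and the lemma follows.
\end{proof}

\section{Proof of the main theorem}

We prove Theorem~\ref{main}. The case $g=0$ is trivial, so let $g\ne0$.
Consider a broken line for $\GD$ with exponents $m_t=g+b(n^{(t)})$, where
$n^{(0)}=0$ and $n^{(s)}=n$.

\medskip\noindent
{\sl Case $1$.}\quad $g\notin M^\sh$ and $g+b(n)\in M^\sh$.

At some bend the exponent enters $M^\sh$. The weight of this bend is $O(h)$ by
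Lemma~\ref{lem:matrix} (i). This proves (iii).

\medskip\noindent
{\sl Case $2$.}\quad $g\in M^\sh$ and $n\notin N^\sh$.

At some bend the sequence $n^{(t)}$ leaves $N^\sh$. The weight of this bend is
$O(h)$ by Lemma~\ref{lem:matrix} (ii). This proves (ii).

\medskip\noindent
{\sl Case $3$.}\quad $g\in M^\sh$ and $n\in N^\sh$.

If the sequence $n^{(t)}$ leaves $N^\sh$, it has to return. Then two of the
weights are $O(h)$, and the line contributes $O(h^2)$. The lines for which all
the $n^{(t)}$ lie in $N^\sh$ are exactly the broken lines of $\varphi(\GD)$, if
we allow bends of weight zero. For such a line the signs in
Lemma~\ref{lem:matrix} (ii) telescope. Thus its weight is congruent modulo
$h^2$ to $\zeta^{\kappa(g,n)}$ times its weight for $\varphi(\GD)$. By
Proposition~\ref{prop:diagram}, the sum of the latter weights is
$c^\sh(g,n;1)$. This proves (i) and completes the proof of
Theorem~\ref{main}.

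\medskip
Here are three consequences. The first contains the formula of Fock--Goncharov
and Mandel, which is the case $\zeta^\ell=1$ with $\ell$ odd, read modulo
$v-\zeta$.

\begin{corollary}\label{cor:coprime}
Assume that $\ell$ is prime to every $d_i$. For $g\in M$ and $n\in N^+$ we have
$$
c(\ell g,\ell n;v)\equiv\zeta^{\ell^2\kappa(g,n)}c(g,n;1)\pmod{(v-\zeta)^2},
$$
and $c(\ell g,n;\zeta)=0$ if $n\notin\ell N$. The sign is $1$ if $\ell$ is even
or if $\zeta^\ell=1$.
\end{corollary}
\begin{proof}
We have $\ell_i=\ell$, $N^\sh=\ell N$ and
$\kappa(\ell g,\ell n)=\ell^2\kappa(g,n)$. The maps $m\mapsto\ell m$ and
$n\mapsto\ell n$ carry the classical initial walls of $S$, with their actions,
to those of $S^\sh$. Hence they match the classical broken lines. Since the
walls are cones, rescaling $\xi$ has no effect. Therefore
$c^\sh(\ell g,\ell n;1)=c(g,n;1)$.
\end{proof}

\begin{corollary}
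Let $g_1,g_2\in M^\sh$, $n\in N^+$ and $g=g_1+g_2+b(n)$. If $n\notin N^\sh$,
then $\alpha(g_1,g_2;g)$ vanishes at $v=\zeta$. If $n\in N^\sh$, then it is
congruent modulo $(v-\zeta)^2$ to the corresponding quantum structure constant
of $S^\sh$.
\end{corollary}
\begin{proof}
We have $(S^\sh)^\sh=S^\sh$, and the function $\kappa$ of $S^\sh$ is the
restriction of that of $S$. Applying Theorem~\ref{main} (i) to both seeds, we
get
$$
c(g_s,n_s;v)\equiv c^\sh(g_s,n_s;v)\pmod{(v-\zeta)^2}
\qquad(s=1,2,\ n_s\in N^\sh).
$$
Now expand (\ref{eq:product}) as a sum over $n_1+n_2=n$. If $n\notin N^\sh$,
every term has a factor which is $O(h)$. If $n\in N^\sh$, every term with
$n_1\notin N^\sh$ has two such factors.
\end{proof}

\begin{corollary}
At $v=\zeta$, a finite linear combination $\sum_ga_g\vartheta_g$ commutes with
the quantum torus if and only if $\Lambda(g,M)\subset\ell\BZ$ whenever
$a_g\ne0$.
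\end{corollary}
\begin{proof}
Set $M_0=\{m\,;\,\Lambda(m,M)\subset\ell\BZ\}$. A series commutes with the
torus exactly when all its exponents lie in $M_0$. We have
$b(N^\sh)\subset M_0\subset M^\sh$. Hence $\vartheta_g$ commutes with the torus
for $g\in M_0$, by Theorem~\ref{main} (ii). Subtract these terms from the given
combination. If any term remains, choose one with $g$ minimal for the order
defined by $b(N^+)$. Then $X^g$ occurs with coefficient $a_g\ne0$, and
$g\notin M_0$.
\end{proof}

The exponent $2$ in Theorem~\ref{main} (i) cannot be raised. For $|I|=1$,
$d_1=1$, $\lan e_1,g\ran=4$ and $n=2$, with $\xi$ on the side of the wall
opposite to $g$, we have
$$
c(g,n;v)-2=(v+v^{-1})^2(v^2-1+v^{-2}).
$$
This has a zero of order exactly two at $v=\sqrt{-1}$.

\section{Congruences for classical theta functions}

We prove Theorem~\ref{congruence}. We pass from roots of unity to prime powers
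in the usual way for $q$-congruences (see Gorodetsky \cite{Go}). Write
$c(g,n)=c(g,n;1)$, and let $p$ be an odd prime dividing none of the $d_i$. We
set $c(g,n/p;v)=0$ if $n\notin pN$.

\begin{lemma}\label{lem:padic}
Let $a\geq1$, $g\in p^aM$ and $n\in N^+$. Let $j$ be the largest integer
$\leq a$ such that $n\in p^jN$. Then $c(g,n)$ and $c(g/p,n/p)$ are divisible by
$p^{a-j}$, and
$$
c(g,n)\equiv c(g/p,n/p)\pmod{p^{a+j}}.
$$
\end{lemma}
\begin{proof}
Set $f(v)=c(g,n;v)$ and $f_1(v)=c(g/p,n/p;v^p)$. Let $\zeta$ have order $p^i$,
where $1\leq i\leq a$. We apply Corollary~\ref{cor:coprime} to $f$ with the
root $\zeta$, and to $f_1$ with the root $\zeta^p$. If $i\leq j$, both $f$ and
$f_1$ are congruent to $c(g/p^i,n/p^i)$ modulo $(v-\zeta)^2$. If $i>j$, both
vanish at $\zeta$.

Since $f,f_1\in\BZ[v^{\pm1}]$, it follows that both are divisible in this ring
by $\prod_{j<i\leq a}\Phi_{p^i}(v)$, and that $f-f_1$ is divisible by
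$$
\prod_{1\leq i\leq j}\Phi_{p^i}(v)^2\prod_{j<i\leq a}\Phi_{p^i}(v).
$$
Now set $v=1$ and use $\Phi_{p^i}(1)=p$.
\end{proof}

Replacing the $g_s$ and $n$ by their multiples, we may assume $k=1$ in
Theorem~\ref{congruence}. Then
\begin{align*}
A(p^a)&=\sum\prod_{s=1}^rc(p^ag_s,n_s),\\
A(p^{a-1})&=\sum\prod_{s=1}^rc(p^{a-1}g_s,n_s/p),
\end{align*}
where both sums run over $n_1,\dots,n_r\in N^+$ with $\sum_sn_s=p^an$. We
compare them term by term. Let $j_s$ be the integer of Lemma~\ref{lem:padic}
for $n_s$, and set $j=\min_sj_s$. If $j=a$, corresponding factors are congruent
modulo $p^{2a}$.

Suppose $j<a$. The minimum is then attained at least twice, because
$\sum_sn_s\in p^aN$. Pass from the first product to the second by changing one
factor at a time. When the $s$-th factor is changed, it changes by a multiple
of $p^{a+j_s}$. Some other factor, of index $t\ne s$ with $j_t=j$, is divisible
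by $p^{a-j}$, whether or not it has already been changed. So the product
changes by a multiple of $p^{2a}$. This proves the first assertion.

For the second, take $\xi$ sufficiently close to the ray through $g$. Then
(\ref{eq:product}) applies with the same $\xi$ to both of the structure
constants involved, and they are $A(p^a)$ and $A(p^{a-1})$. The proof of
Theorem~\ref{congruence} is complete.

\begin{corollary}
Let $B$ be an integer matrix with skew-symmetrizer $(d_i)$, and let $F(y)$ be
any product of $F$-polynomials of cluster variables of $B$. The variables need
not belong to one cluster. If $p$ is an odd prime dividing none of the $d_i$,
then
$$
[y^{p^an}]\,F^{p^a}\equiv[y^{p^{a-1}n}]\,F^{p^{a-1}}\pmod{p^{2a}}
\qquad(a\geq1,\ n\in N^+).
$$
\end{corollary}
\begin{proof}
The matrix $B$ with principal coefficients comes from a seed with the given
$d_i$ (see \cite{BZ}). For $\xi$ in the positive chamber, the $k$-th power of
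the cluster variable with $g$-vector $g$ is the classical theta function
$\vartheta_{kg}$, by \cite[Theorem 4.9]{GHKK}. Apply Theorem~\ref{congruence}.
\end{proof}

The example $F=1+y$, $p=3$, where $\binom63-\binom21=18$, shows that $p^{2a}$
cannot be replaced by $p^{2a+1}$ in general.

We finally comment on the primes excluded above. Let $p$ be any prime, and take
$\zeta$ of order $p$ if $p$ is odd, and of order $4$ if $p=2$. Then $\ell=p$,
and the minimal polynomial of $\zeta$ takes the value $p$ at $v=1$. Hence
Theorem~\ref{main} (i) gives
$$
c(g,n;1)\equiv\zeta^{\kappa(g,n)}c^\sh(g,n;1)\pmod{p^2}
\qquad(g\in M^\sh,\ n\in N^\sh\cap N^+).
$$
If every $d_i$ is $1$ or $p$, this is a congruence between the theta functions
of a cluster algebra and those of its Langlands dual.

\begin{thebibliography}{99}
\bibitem{AK} D.~Allegretti and H.~K.~Kim, {\em A duality map for quantum
cluster varieties from surfaces}, Adv. Math. {\bf 306} (2017).
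\bibitem{BZ} A.~Berenstein and A.~Zelevinsky, {\em Quantum cluster algebras},
Adv. Math. {\bf 195} (2005).
\bibitem{BW} F.~Bonahon and H.~Wong, {\em Representations of the Kauffman
bracket skein algebra I: invariants and miraculous cancellations}, Invent.
Math. {\bf 204} (2016).
\bibitem{Cl} W.~E.~Clark, {\em $q$-analogue of a binomial coefficient
congruence}, Internat. J. Math. Math. Sci. {\bf 18} (1995).
\bibitem{DM} B.~Davison and T.~Mandel, {\em Strong positivity for quantum theta
bases of quantum cluster algebras}, Invent. Math. {\bf 226} (2021).
\bibitem{FG} V.~V.~Fock and A.~B.~Goncharov, {\em Cluster ensembles,
quantization and the dilogarithm}, Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 42}
(2009).
\bibitem{Go} O.~Gorodetsky, {\em $q$-congruences, with applications to
supercongruences and the cyclic sieving phenomenon}, Int. J. Number Theory
{\bf 15} (2019).
\bibitem{GHKK} M.~Gross, P.~Hacking, S.~Keel and M.~Kontsevich, {\em Canonical
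bases for cluster algebras}, J. Amer. Math. Soc. {\bf 31} (2018).
\bibitem{KS2} M.~Kontsevich and Y.~Soibelman, {\em Cohomological Hall algebra,
exponential Hodge structures and motivic Donaldson--Thomas invariants}, Commun.
Number Theory Phys. {\bf 5} (2011).
\bibitem{KS} M.~Kontsevich and Y.~Soibelman, {\em Wall-crossing structures in
Donaldson--Thomas invariants, integrable systems and mirror symmetry}, in:
Homological mirror symmetry and tropical geometry, Springer, 2014.
\bibitem{Lu} G.~Lusztig, {\em Introduction to quantum groups}, Birkh\"auser,
1993.
\bibitem{Ma} T.~Mandel, {\em Scattering diagrams, theta functions, and refined
tropical curve counts}, J. Lond. Math. Soc. {\bf 104} (2021).
\bibitem{Na} T.~Nakanishi, {\em Pentagon relation in quantum cluster scattering
diagrams}, preprint, 2022.
\bibitem{NTY} B.~Nguyen, K.~Trampel and M.~Yakimov, {\em Root of unity quantum
cluster algebras and discriminants}, preprint, 2020.
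\bibitem{So} J.~Song, {\em Quantum Frobenius splittings and cluster
structures}, preprint, 2023.
\end{thebibliography}
\end{document}
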